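\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{array,enumitem,tikz,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{Mlist}{\begin{itemize}[topsep=0pt,itemsep=0pt]}{\end{itemize}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
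\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\autc}{\aut_\circ}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\PSX}{\operatorname{PSX}}
\newcommand{\PSE}{\operatorname{PSE}}
\newcommand{\poly}[2]{\begin{tikzpicture}[scale=0.4,baseline=-2pt]
\path (0,-1.4) -- (0,1.4);
\draw[fill=black!10] #1 -- cycle;
\foreach \q in {#2} {\fill \q circle (0.15);}
\end{tikzpicture}}

\title{Celestial surfaces with many M\"obius automorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lubbes' classification of the real surfaces that have
two or more circles through a general point and a M\"obius automorphism group of
dimension two or more. If the group is not compact, then the surface is a cone or
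a cylinder over one of its circles. If it is compact, then the surface is an orbit
of a torus or of $\SO(3)$, and Fourier expansion along the circles determines the
representation. Three details of the original statement are false, and we correct them.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give a short proof of Theorem~\ref{thm:M},
the classification by Lubbes \cite[Theorem~1]{lub} of surfaces with many circles
and many symmetries. An example shows the mechanism. The flat torus
\[
\{(r_1s,~r_2u,~r_3su)\in\C^3 \mid |s|=|u|=1\}\subset S^5
\]
is an orbit of a group of rotations, and the curves $s=1$, $u=1$ and $su=1$ on it are circles.
No other circle passes through their common point. The reason is that along a circle each
coordinate is a trigonometric polynomial of degree at most one with constant modulus,
and hence a monomial. Such tori, together with the circular cones, the circular cylinder,
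the 2-sphere and the Veronese surface, answer the question raised in \cite{lub}:

\textbf{Problem.}
{\it Which real algebraic surfaces have at least two circles through a general point
and are preserved by a M\"obius subgroup of dimension at least two?}

Surfaces with two circles through each point are studied, without a symmetry assumption,
in \cite{sko,lub-circles,fls}. Koll\'ar \cite[Theorem~23]{kol} determined those with a circle
through any two points. The only proof of Theorem~\ref{thm:M} that we know of is the one in \cite{lub}.
It starts from the classification of N\'eron--Severi lattices in \cite{lub-circles},
and then uses the list of subalgebras of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ from \cite{dou}
and computer calculations with invariant quadratic forms.
We use none of these results. Besides elementary differential geometry and basic facts on compact
Lie groups \cite{bro}, we need two textbook results: a compactness criterion
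(Theorem~\ref{thm:A}) and the description of monomial surfaces (Theorem~\ref{thm:B}).

Several of the ideas have been used before.
Projection from a fixed point and the monomial models occur in \cite{lub}.
Lemma~\ref{lem:circles} is an elementary version, for flat tori, of the relation between
lattice widths and families of curves in \cite{lub-sch}.
A case distinction on the subgroup of the Lorentz group is a standard tool for M\"obius
homogeneous submanifolds, see \cite{dis,lmww}. Homogeneous 2-spheres are studied through
representations of $\SO(3)$ in \cite{dor}.

We use the terminology of \cite{lub}. The \emph{M\"obius quadric} is
\[
\MS^n:=\{x\in\PP^{n+1}\mid x_1^2+\ldots+x_{n+1}^2=x_0^2\}.
\]
Its real points form the unit sphere $S^n$ in the chart $x_0=1$, and
its real projective automorphisms form the group $\aut(\MS^n)$ of \emph{M\"obius transformations}.
A stereographic projection $\pi$ identifies $S^n$ with $\R^n\cup\{\infty\}$.
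It turns circles into circles or lines, and the M\"obius transformations that fix $\infty$ into similarities.

A \emph{surface} $X\subseteq\MS^n$ is an irreducible complex projective surface
whose set of real points $X(\R)$ is Zariski dense. It is \emph{$\lambda$-circled} if exactly
$\lambda$ circles in $X(\R)$ pass through each real point outside some proper Zariski closed subset.
It is \emph{celestial} if moreover $\lambda\geq2$ and $X$ spans $\PP^{n+1}$.
We write $\autc(X)$ for the identity component of the group of real biregular automorphisms of $X$,
and consider four invariants:
\begin{Mlist}
\item The \emph{celestial type} $\bT(X):=(\lambda,\deg X,n)$.
\item The \emph{singular locus} $\bS(X)$. Here $A_k$ is a point with local equation
$\alpha\beta=\gamma^{k+1}$, and it is underlined if the point is real.
By $L+\overline{L}$ we mean two disjoint complex conjugate lines.
\item The \emph{M\"obius automorphism group} $\bM(X):=\autc(X)\cap\autc(\MS^n)$.
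\item The \emph{M\"obius moduli dimension} $\bD(X)$. This is the dimension of the family,
modulo M\"obius equivalence, of celestial surfaces that have the same type as $X$,
a singular locus isomorphic to $\bS(X)$, and a M\"obius automorphism group isomorphic
to the Lie group $\bM(X)$.
\end{Mlist}
The symbols $\PSO(2)\cong S^1$, $\PSX(1)\cong\R_{>0}$ and $\PSE(1)\cong\R$ stand for
one-parameter groups of rotations, dilations and translations.
Further, $\PSO(3)=\SO(3)$ and $\PSO(3,1)=\autc(\MS^2)$.

\begin{theorem}
\label{thm:M}
\textbf{\upshape(Lubbes' classification, corrected)}\\
Every celestial surface $X\subseteq\MS^n$ with $\dim\bM(X)\geq2$ is toric and belongs to
one of the rows below, and every row occurs.
\begin{center}
\upshape\footnotesize
\setlength\extrarowheight{6pt}
\begin{tabular}{ccccl}
$\bT(X)$ & $\bS(X)$ & $\bM(X)$ & $\bD(X)$ & name\\\hline
$(2,8,7)$ & $\emptyset$ & $\PSO(2)\times\PSO(2)$ & $3$ & double Segre surface\\
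$(2,8,5)$ & $L+\overline{L}$ & $\PSO(2)\times\PSO(2)$ & $2$ & projected dS\\
$(3,6,5)$ & $\emptyset$ & $\PSO(2)\times\PSO(2)$ & $2$ & dP6\\
$(\infty,4,4)$ & $\emptyset$ & $\PSO(3)$ & $0$ & Veronese surface\\
$(4,4,3)$ & $4A_1$ & $\PSO(2)\times\PSO(2)$ & $1$ & ring cyclide\\
$(2,4,3)$ & $2\underline{A_1}+2A_1$ & $\PSO(2)\times\PSX(1)$ & $1$ & spindle cyclide\\
$(2,4,3)$ & $\underline{A_3}+2A_1$ & $\PSO(2)\times\PSE(1)$ & $0$ & horn cyclide\\
$(\infty,2,2)$ & $\emptyset$ & $\PSO(3,1)$ & $0$ & 2-sphere
\end{tabular}
\end{center}
Each row with $\bD(X)=0$ is a single M\"obius equivalence class.
The equality $\bM(X)=\autc(X)$ holds for the dP6, the ring cyclide, the spindle cyclide
and the 2-sphere, and it fails for the horn cyclide.
\end{theorem}

\begin{remark}
\label{rmk:corr}
\textbf{(corrections)}\\
Theorem~\ref{thm:M} contains every assertion of \cite[Theorem~1]{lub}
except the following three, which we disprove.
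\begin{Mlist}
\item The projected dS is listed there as smooth. Its real points are smooth,
but it is singular along two nonreal lines (Lemma~\ref{lem:toric}).
\item The spindle cyclide is listed there with $\bD(X)=0$. However, the opening angle of a
circular cone is a M\"obius invariant (Lemma~\ref{lem:quadric}c).
\item The equality $\bM(X)=\autc(X)$ is claimed there for the horn cyclide as well.
Stretching a circular cylinder along its axis gives a counterexample (Lemma~\ref{lem:aut}).
\END
\end{Mlist}
\end{remark}

\begin{definition}
\label{def:names}
\textbf{(names of surfaces)}\\
The \emph{ring}, \emph{spindle} and \emph{horn cyclides} are the surfaces in $\MS^3$ whose real points can be
stereographically projected onto a ring torus, a circular cone and a circular cylinder, respectively.
The other names refer to complex projective equivalence classes.
The \emph{Veronese surface} is the image of $\PP^2$ under all quadratic forms, and the
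\emph{double Segre surface (dS)} is the image of $\PP^1\times\PP^1$ under all forms of bidegree $(2,2)$.
If we use only the forms of bidegree $(2,2)$ that vanish at two points not on a common fiber, then we get the \emph{dP6}.
A \emph{projected dS} is a linear projection of a dS that still has degree eight.
\END
\end{definition}

\begin{notation}
\label{ntn:G}
For a surface $X\subseteq\MS^n$ that spans $\PP^{n+1}$, let $G$ be the identity component of the group
of all M\"obius transformations that preserve $X$. We view $G$ as a closed subgroup of $\OO(1,n+1)$.
It is the identity component of $\bM(X)$, so that $\dim G=\dim\bM(X)$.

We use two facts freely. First, as $X$ is irreducible and spans $\PP^{n+1}$, a M\"obius transformation
is determined by its restriction to any Zariski dense subset of $X$, such as a two-dimensional submanifold of $X(\R)$.
Second, each element of $\bM(X)$ lies in $\autc(X)$, and thus its action on $X(\R)$ is isotopic to the identity.
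\END
\end{notation}

\begin{remark}
\textbf{(overview)}\\
In \S\ref{sec:cone} we treat the case that $G$ is not compact.
In \S\ref{sec:compact} we show that a compact $G$ is a torus or $\SO(3)$,
and in \S\ref{sec:tori} and \S\ref{sec:vero} we find the orbits of these groups that have enough circles.
At that point $X$ is known explicitly.
In \S\ref{sec:toric} we read off the remaining invariants from monomial parametrizations and prove Theorem~\ref{thm:M}.
\END
\end{remark}

\section{Cones and cylinders}
\label{sec:cone}

In this section we show that a noncompact group $G$ forces $n\leq3$.
For the following criterion see \cite[Theorem~3.1]{pla}.

\begin{theoremext}
\label{thm:A}
\textbf{\upshape[Borel--Tits, 1965]}\\
If a linear algebraic group over $\R$ has trivial unipotent radical and contains
no nontrivial $\R$-split torus, then its group of real points is compact.
\end{theoremext}

\begin{lemma}
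\label{lem:flow}
\textbf{\upshape(dilations or translations)}\\
If $G$ is not compact, then after a suitable stereographic projection it contains either
all dilations $x\mapsto e^tx$, or all translations $x\mapsto x+tv$ along some vector $v\neq0$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:A} to the stabilizer of $X$ in $\OO(1,n+1)$.
Its unipotent radical or a split torus provides a matrix $N\neq0$ in the Lie algebra of $G$
whose eigenvalues are all real.
Since $N$ is skew for the Lorentz form, it has a real isotropic eigenvector $e$.
Indeed, we can take an eigenvector with nonzero eigenvalue or, if $N$ is nilpotent,
a nonzero vector in $\ker N\cap\operatorname{im}N$.

We project from the point $[e]\in S^n$. Then $\exp(tN)$ becomes a group of similarities.
It is the flow of a nonzero vector field $x\mapsto cx+Kx+v$, where $c\in\R$ and $K$ is the skew-symmetric map
that $N$ induces on $e^\perp/\R e\cong\R^n$. The eigenvalues of $K$ are real, and thus $K=0$.
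If $c=0$, then we have translations. Otherwise we have dilations about $-v/c$, and we move this point to the origin.
\end{proof}

\begin{lemma}
\label{lem:quadric}
\textbf{\upshape(quadratic cones and cylinders)}\\
Suppose that $X\subset\MS^3$ projects stereographically onto the quadric $Z\subset\R^3$ with equation
\begin{equation}
\label{eqn:Z}
ax^2+by^2=z^2\qquad\text{or}\qquad ax^2+by^2=1,\qquad\text{where } a,b>0.
\end{equation}
\begin{Mlist}
\item[\bf a)] If $a\neq b$, then $\dim\bM(X)=1$.
\item[\bf b)] If $a=b$, then $X$ is 2-circled, and $\bM(X)=G$ is equal to
$\PSO(2)\times\PSX(1)$ for the cone and to $\PSO(2)\times\PSE(1)$ for the cylinder.
\item[\bf c)] All horn cyclides are M\"obius equivalent.
Spindle cyclides with different values of $a=b$ are not M\"obius equivalent.
\end{Mlist}
\end{lemma}

\begin{proof}
Since $Z$ has two ends, $X(\R)=Z\cup\{\infty\}$ is not a topological surface at $\infty$.
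The only other such point is the vertex $0$ of the cone.
Hence $\bM(X)$ fixes these points and consists of similarities of $Z$.
The similarities of $Z$ are generated by the dilations (for the cone) or the vertical translations (for the cylinder),
the reflections in the coordinate planes and, if $a=b$, the rotations about the $z$-axis.
An element of $\bM(X)$ preserves each end of $Z$ and the orientation of the horizontal sections,
because it is isotopic to the identity. This gives a) and the groups in b).

Now let $a=b$. The lines in $Z$ are its rulings. If a circle in $Z$ is parametrized by its angle,
then $z$ and $x^2+y^2+z^2$ are trigonometric polynomials of degree at most one.
The latter equals $(1+a^{-1})z^2$ or $a^{-1}+z^2$, so $z$ must be constant. Thus $\lambda=2$.

For c), all circular cylinders are similar. A M\"obius transformation between two cones permutes $0$ and $\infty$.
The inversion in the unit sphere exchanges these points and preserves each cone.
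Therefore M\"obius equivalent cones are similar, and have the same opening angle.
\end{proof}

\begin{proposition}
\label{prp:noncompact}
\textbf{\upshape(classification for noncompact groups)}\\
If $X$ is celestial and $G$ is noncompact with $\dim G\geq2$,
then $X$ is the 2-sphere, a spindle cyclide or a horn cyclide.
\end{proposition}

\begin{proof}
Let $Z\subseteq\R^n$ be the projection of $X(\R)$ from Lemma~\ref{lem:flow}.
It is the real locus of an irreducible affine surface and lies in no hyperplane.
We call the lines through $0$, or the lines parallel to $v$, \emph{rulings}.
A general point $p\in Z$ lies on just one ruling. As $\lambda\geq2$, it also lies on a
line or circle $C\subset Z$ that is not a ruling.

The images of $C$ under the dilations or translations sweep out a two-dimensional,
and hence Zariski dense, subset of $Z$. They lie in the affine span of $C$ and the ruling through $p$.
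This span is therefore $\R^n$, so that $n\leq3$.
If $n=2$, then $X=\MS^2$. If $n=3$, then $C$ is a circle and $Z$ is the quadratic cone or cylinder over~$C$.
In principal axes $Z$ has an equation (\ref{eqn:Z}), and $a=b$ by Lemma~\ref{lem:quadric}a.
\end{proof}

\section{Orbits of compact groups}
\label{sec:compact}

In this section $X$ is celestial and $G$ is compact with $\dim G\geq2$.
By averaging a timelike vector over $G$ we find a timelike vector that is fixed by $G$.
After a M\"obius transformation we may therefore assume that $G\subseteq\SO(n+1)$.
We then call $X$ \emph{centered}.

\begin{lemma}
\label{lem:orbit}
\textbf{\upshape(compact groups)}\\
Suppose that $X$ is centered.
\begin{Mlist}
\item[\bf a)] Some $G$-orbit $O$ is a two-dimensional connected component of $X(\R)$.
It lies in no affine hyperplane of $\R^{n+1}$ and contains $\lambda$ circles through each of its points.
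\item[\bf b)] Either $G\cong S^1\times S^1$ acts freely on $O$, or
$G\cong\SO(3)$ and there is an equivariant covering $\varphi\colon S^2\to O$.
\item[\bf c)] M\"obius transformations between centered surfaces are orthogonal, and $\bM(X)=G$.
\end{Mlist}
\end{lemma}

\begin{proof}
a) Choose a smooth real point $p\in X$ that is not fixed by $G$. Let $O$ be its orbit, $G_p$ its stabilizer, and
$U$ its connected component in the manifold of smooth real points.
The group $G$ acts faithfully on $U$ by isometries, so the derivative embeds $G_p$ into $\OO(T_pU)=\OO(2)$.
If $O$ were a curve, then $G_p$ would preserve its tangent line and be finite, so that $\dim G=1$.
Hence $O$ is two-dimensional, and thus open in $X(\R)$. It is also compact and connected.
The remaining claims hold since $O$ is homogeneous and Zariski dense in $X$.

b) We have $\dim G=2+\dim G_p\leq3$, and thus $G$ is a torus, $\SU(2)$ or $\SO(3)$.
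A central element of $G$ that fixes $p$ fixes all of $O$, and so it is trivial. This settles the case of a torus.
In the other cases $G_p$ is one-dimensional. It contains a maximal torus, and hence the center of $G$.
Thus $G\cong\SO(3)$, and $S^2=\SO(3)/\SO(2)$ covers $O$.

c) The group $G$ fixes no vector $f\neq0$ in $\R^{n+1}$, as $\langle f,\cdot\rangle$ would be constant on $O$.
M\"obius transformations act projectively on the open unit ball, where the origin is thus the only fixed point of $G$.
A M\"obius transformation between centered surfaces conjugates their groups.
So it fixes the origin, which means that it is orthogonal.

In particular, each element of $\bM(X)$ restricts to an isometry of $O$ that is isotopic to the identity.
By b), $O$ is a flat torus, a round sphere or a round projective plane.
Such an isometry is a translation in the first case and a rotation in the other two, and so it belongs to $G$.
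\end{proof}

\section{The classification of flat tori}
\label{sec:tori}

In this section we determine the torus orbits with two or more circles through a point.

For $t=(s,u)$ and $w=(w_1,w_2)\in\Z^2$ we write $t^w:=s^{w_1}u^{w_2}$.
Let $W\subset\Z^2$ be a finite set that generates $\Z^2$ and is disjoint from $-W$,
and let $r=(r_w)_{w\in W}$ be a unit vector with positive entries. We set
\[
O_{W,r}:=\{(r_w\,t^w)_{w\in W}\in\C^W\mid t\in S^1\times S^1\}\subset S^{2|W|-1},
\]
and denote its Zariski closure in $\MS^{2|W|-1}$ by $X_{W,r}$.

\begin{lemma}
\label{lem:circles}
\textbf{\upshape(circles on flat tori)}\\
The circles in $O_{W,r}$ through the point $r$ correspond bijectively to the pairs $\pm\ell$ of
nonzero linear forms $\ell\colon\Z^2\to\Z$ such that $|\ell(w)|\leq1$ for all $w\in W$.
\end{lemma}

\begin{proof}
We parametrize such a circle by its angle $\theta$, starting at $r$. This parametrization is unique up to the sign of $\theta$.
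Each coordinate $z_w(\theta)$ is a linear combination of $e^{-i\theta}$, $1$ and $e^{i\theta}$.
Since $z_w\overline{z_w}=r_w^2$, it is a unit of the ring $\C[e^{i\theta},e^{-i\theta}]$, and hence a monomial:
\[
z_w(\theta)=r_w\,e^{im_w\theta}\qquad\text{with}\qquad m_w\in\{-1,0,1\}.
\]
The map $t\mapsto(t^w)_{w\in W}$ is an embedding of groups. So the circle is given by a nontrivial homomorphism
$S^1\to S^1\times S^1$, which means that $m_w=\ell(w)$ for a unique $\ell\neq0$.

Conversely, each $\ell$ as in the statement defines a curve $P+Q\cos\theta+Q'\sin\theta$,
where $Q=(r_w|\ell(w)|)_w$ and $Q'=(i\,r_w\ell(w))_w$. These two vectors are orthogonal and have the same nonzero length.
Thus the curve is a circle parametrized by its angle.
\end{proof}

We need the following four sets, which we list with their forms $\pm\ell$:
\begin{equation}
\label{eqn:W}
\begin{array}{l@{\qquad}l}
W_1:=\{(1,0),(0,1),(1,1),(1,-1)\}, & w_1,~w_2,\\
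W_2:=\{(0,1),(1,1),(1,-1)\},       & w_1,~w_2,\\
W_3:=\{(1,0),(0,1),(1,1)\},        & w_1,~w_2,~w_1-w_2,\\
W_4:=\{(1,0),(0,1)\},              & w_1,~w_2,~w_1-w_2,~w_1+w_2.
\end{array}
\end{equation}

\begin{proposition}
\label{prp:tori}
\textbf{\upshape(classification for tori)}\\
If $X$ is celestial and $G\cong S^1\times S^1$, then $X$ is M\"obius equivalent to
$X_{W_j,r}$ for some $r$ and $1\leq j\leq4$.
\end{proposition}

\begin{proof}
Let $X$ be centered, and let $p$ be a point of the orbit $O$ from Lemma~\ref{lem:orbit}.
Since $G$ fixes no nonzero vector, $\R^{n+1}$ is an orthogonal sum of planes $\C$
on which $G$ acts by nontrivial characters $t^w$. The exponents $w$ generate $\Z^2$, as the action is faithful.
Because $O$ lies in no hyperplane, each component of $p$ is nonzero and no two exponents are equal or opposite.
After rotating the planes we thus have $O=O_{W,r}$.
We are free to change the basis of $\Z^2$, and to replace any $w$ by $-w$ by conjugating its coordinate.

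By Lemma~\ref{lem:circles}, two circles through $r$ give forms $\ell_1\neq\pm\ell_2$.
Both are surjective, so they are linearly independent. Hence $(\ell_1,\ell_2)\colon\Z^2\to\Z^2$ is injective,
and after sign changes it maps $W$ into $W_1$. It follows that $2\leq|W|\leq4$.
If $|W|=2$, then $W$ is a basis and we may take $W=W_4$.
Otherwise $(\ell_1,\ell_2)$ is a change of basis, since any three elements of $W_1$ generate $\Z^2$.
Up to signs and the symmetries of the square, the three-element subsets of $W_1$ are $W_2$ and $W_3$.
\end{proof}

\section{The classification of \texorpdfstring{$\SO(3)$}{SO(3)}-orbits}
\label{sec:vero}

In this section we show that $G\cong\SO(3)$ leads to the Veronese surface.

We use its classical model (see for example \cite[Section~1]{kol}).
We identify $\R^5$ with the traceless symmetric $3\times3$ matrices,
with squared norm $\operatorname{tr}(B^2)$ and with $\SO(3)$ acting by conjugation.
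Let $X_\nu\subset\MS^4$ be the Zariski closure of the image of the equivariant map
\[
\nu\colon S^2\to S^4,\qquad q\mapsto\sqrt{\tfrac32}\,\bigl(qq^\top-\tfrac13I\bigr).
\]
The constant $1=|q|^2$ and the components of $\nu$ form a basis of the quadratic forms in~$q$.
So $X_\nu\cong\PP^2$ is a Veronese surface, and it is smooth, toric and of degree four.
The real lines of $\PP^2$ map to conics in $S^4$, and thus $X_\nu$ is $\infty$-circled.

\begin{proposition}
\label{prp:vero}
\textbf{\upshape(classification for $\SO(3)$)}\\
If $X$ is celestial and $G\cong\SO(3)$, then $X$ is M\"obius equivalent to $X_\nu$.
\end{proposition}

\begin{proof}
Let $X$ be centered, let $\varphi\colon S^2\to O$ be as in Lemma~\ref{lem:orbit}, and let $C\subset O$ be a circle.

{\it Claim 1: $C=\varphi(\Gamma)$ for a circle $\Gamma\subset S^2$.}
The group $\SO(3)$ is transitive on the unit tangent vectors of $S^2$.
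Hence the metric of $O$ pulls back to a constant multiple of the round metric, and
the second fundamental form $\mathrm{II}$ of $O\subset\R^{n+1}$ has the same length $|\mathrm{II}(v,v)|$ for all unit vectors $v$.
The curvature $\kappa$ of $C$ is constant and satisfies $\kappa^2=\kappa_g^2+|\mathrm{II}(v,v)|^2$.
So the geodesic curvature $\kappa_g$ is constant too, and $C$ lifts to a circle in $S^2$.

We choose coordinates $(x,y,z)$ on $S^2$ such that $\Gamma$ is given by $z=h$ and $x+iy=\sqrt{1-h^2}\,e^{i\theta}$.
Let $V$ be the complex span of the components of $\varphi$.
This space is $\SO(3)$-invariant. By Lemma~\ref{lem:orbit}a it has dimension $n+1$ and does not contain $1$.
Therefore $V$ is a sum of some of the spaces $H_l$ of spherical harmonics of degree $l\geq1$,
where $\dim H_l=2l+1$ \cite[Section~II.10]{bro}.

{\it Claim 2: $V=H_2$.}
The affine functions on the circle $C$ form a three-dimensional space,
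and thus so do the restrictions of $\C+V$ to $\Gamma$.
If $H_l\subseteq V$, then $(x\pm iy)^l\in V$, so that this space is spanned by $1$, $e^{il\theta}$ and $e^{-il\theta}$.
Hence only one $l$ occurs. If $l\geq3$, then we consider the elements
\[
(x+iy)^{l-1}z\qquad\text{and}\qquad(x+iy)^{l-2}\bigl((2l-1)z^2-1\bigr)
\]
of $H_l$. They restrict to multiples of $e^{i(l-1)\theta}$ and $e^{i(l-2)\theta}$, so both must vanish on $\Gamma$.
This gives $h=0$ and $(2l-1)h^2=1$, which is absurd.
If $l=1$, then $n=2$ and $X=\MS^2$, whose group is not compact. Thus $l=2$.

By claim~2 we may identify the orthogonal representation $\R^{n+1}$ with the traceless symmetric matrices.
The unit vector $\varphi(0,0,1)$ is fixed by the rotations about the $z$-axis, and so it equals $\pm\nu(0,0,1)$.
By equivariance $\varphi=\pm\nu$, and $-\mathrm{id}$ is a M\"obius transformation.
\end{proof}

\section{Toric models and their invariants}
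\label{sec:toric}

In this section we compute the degrees, singularities and biregular automorphisms of the surfaces found above,
and we prove Theorem~\ref{thm:M}.

Let $\T:=(\C^*)^2$. For a finite set $A\subset\Z^2$, let $Y_A$ be the closure of
$\{(t^a)_{a\in A}\mid t\in\T\}$ in the projective space with coordinates $(y_a)_{a\in A}$.
For the following facts see \cite[Section~2.1]{cox} and \cite[Chapters~5 and~6]{gkz}.

\begin{theoremext}
\label{thm:B}
\textbf{\upshape[monomial surfaces]}\\
Suppose that $A$ contains $0$ and generates $\Z^2$, and let $P$ be its convex hull.
\begin{Mlist}
\item[\bf a)] The surface $Y_A$ is toric, and $\T$ is embedded as the set where all coordinates are nonzero.
Its complement is the union of the curves $Y_{A\cap E}$ for the edges $E$ of $P$.
\item[\bf b)] The degree of $Y_A$ is twice the area of $P$.
\item[\bf c)] The charts $y_v\neq0$ for the vertices $v$ of $P$ cover $Y_A$,
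and have coordinate rings $\C[t^{a-v}\mid a\in A]$.
\end{Mlist}
\end{theoremext}

\begin{lemma}
\label{lem:toric}
\textbf{\upshape(degrees and singularities)}\\
For $j=1,2,3,4$ the surface $X_{W_j,r}$ has real locus $O_{W_j,r}$ and is a dS, a projected dS, a dP6
and a ring cyclide, respectively.
These surfaces and the spindle and horn cyclides are toric and span $\PP^{n+1}$.
Their degrees and singular loci are as in Theorem~\ref{thm:M}.
\end{lemma}

\begin{proof}
In the coordinates $x_0$ and $x_{2k-1}\pm ix_{2k}$, suitably scaled, we have
\[
X_{W,r}=Y_A\qquad\text{with}\qquad A=\{0\}\cup W\cup-W.
\]
Complex conjugation exchanges $y_a$ with $y_{-a}$, and acts on $\T$ by $(s,u)\mapsto(1/\overline{s},1/\overline{u})$.
A real point has $y_0=x_0\neq0$. It lies in $\T$, since $y_ay_{-a}=y_0^2$, and hence in $O_{W,r}$.

Up to a real projective transformation, $\pi^{-1}$ sends $(x,y,z)$ to $(1:x:y:z:x^2+y^2+z^2)$.
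We parametrize a circular cone by $x\pm iy=c\,us^{\pm1}$ and $z=u$, where $c>0$,
and the circular cylinder by $x\pm iy=s^{\pm1}$ and $z=u$.
After dividing by $u$ in the first case, we see that the spindle and horn cyclides are the surfaces $Y_A$ with monomials
\[
1,~s,~s^{-1},~u,~u^{-1}\qquad\text{and}\qquad 1,~s,~s^{-1},~u,~u^2.
\]
Here conjugation exchanges $y_{(a_1,a_2)}$ with $y_{(-a_1,a_2)}$, and acts on $\T$ by $(s,u)\mapsto(1/\overline{s},\overline{u})$.

Distinct monomials are linearly independent, so all these surfaces span $\PP^{n+1}$.
Theorem~\ref{thm:B} shows that they are toric and gives the following degrees and charts.
Each vertex is mapped to a listed one by a lattice automorphism that preserves $A$.
\begin{center}
\footnotesize
\begin{tabular}{lccccc}
surface & $A$ & degree & vertex $v$ & generators $\alpha,\beta,\gamma$ & relation\\\hline
$X_{W_1,r}$ &
\poly{(-1,-1)--(1,-1)--(1,1)--(-1,1)}{(-1,-1),(0,-1),(1,-1),(-1,0),(0,0),(1,0),(-1,1),(0,1),(1,1)}
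& $8$ & $(-1,-1)$ & $s,~u$ & none\\
$X_{W_2,r}$ &
\poly{(-1,-1)--(1,-1)--(1,1)--(-1,1)}{(-1,-1),(0,-1),(1,-1),(0,0),(-1,1),(0,1),(1,1)}
& $8$ & $(-1,-1)$ & $s,~u^2,~su$ & $\alpha^2\beta=\gamma^2$\\
$X_{W_3,r}$ &
\poly{(-1,-1)--(0,-1)--(1,0)--(1,1)--(0,1)--(-1,0)}{(-1,-1),(0,-1),(-1,0),(0,0),(1,0),(0,1),(1,1)}
& $6$ & $(-1,-1)$ & $s,~u$ & none\\
$X_{W_4,r}$, spindle &
\poly{(-1,0)--(0,-1)--(1,0)--(0,1)}{(-1,0),(0,-1),(0,0),(1,0),(0,1)}
& $4$ & $(-1,0)$ & $su,~su^{-1},~s$ & $\alpha\beta=\gamma^2$\\
horn &
\poly{(-1,-1)--(1,-1)--(0,1)}{(-1,-1),(0,-1),(1,-1),(0,0),(0,1)}
& $4$
& $\begin{array}{c}(-1,0)\\(0,2)\end{array}$
& $\begin{array}{c}s,~su^2,~su\\ su^{-2},~s^{-1}u^{-2},~u^{-1}\end{array}$
& $\begin{array}{c}\alpha\beta=\gamma^2\\ \alpha\beta=\gamma^4\end{array}$
\end{tabular}
\end{center}
In the last two rows, the only singular point of the chart at $v$ is the coordinate point of~$v$.
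It is real if and only if conjugation fixes $v$. This holds for no vertex of $X_{W_4,r}$,
for $(0,\pm1)$ on the spindle cyclide, and for $(0,2)$ on the horn cyclide.
The chart of $X_{W_2,r}$ is singular exactly along $\alpha=\gamma=0$. So its singular locus consists of
the lines of the two vertical edges, which are disjoint and complex conjugate.

It remains to check the names. The set $A$ of $X_{W_1,r}$ represents all forms of bidegree $(2,2)$,
and $X_{W_2,r}$ is a projection of the same degree.
The set $A$ of $X_{W_3,r}$ represents the forms that vanish at $(0,\infty)$ and $(\infty,0)$.
Finally, we project $O_{W_4,r}=\{|z_1|=r_1,~|z_2|=r_2\}$ from a point of the great circle $z_1=0$.
That circle becomes a line, and the rotations of $z_1$ become the rotations about this line.
The circle $z_1=r_1$ lies in the sphere $\operatorname{Im}z_1=0$, so it becomes a circle
that is coplanar with the line and disjoint from it. Thus the image is a ring torus.
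\end{proof}

The complex counterparts of the groups in the next lemma are among those computed in \cite{che}.
We argue directly.

\begin{lemma}
\label{lem:aut}
\textbf{\upshape(biregular automorphisms)}\\
If $X$ is $X_{W_3,r}$, $X_{W_4,r}$ or a spindle cyclide, then $\autc(X)=\bM(X)$.
If $X$ is a horn cyclide, then $\autc(X)\neq\bM(X)$.
\end{lemma}

\begin{proof}
In the first three cases each edge contains only two points of $A$, and thus $X\setminus\T$ is a union of complex lines.
No line in $X$ meets $\T$. Indeed, on such a line $y_0$ would be a nonzero linear form,
and the equations $y_ay_{-a}=y_0^2$ would make all coordinates proportional to it.

The connected group $\autc(X)$ preserves homology classes. So it maps lines to lines, and hence preserves $\T$.
An automorphism of the variety $\T$ is a monomial map followed by a translation, and
by connectedness the monomial part is trivial. Therefore $\autc(X)$ lies in the identity component of the group of real points of $\T$.
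This component is $S^1\times S^1$ for $X_{W_j,r}$ and $S^1\times\R_{>0}$ for the spindle cyclide.
It acts by rotations and dilations, and so it is contained in $\bM(X)$.

On the horn cyclide, the torus elements $(s,u)\mapsto(s,cu)$ with $c>0$ belong to $\autc(X)$.
They act on the cylinder by $(x,y,z)\mapsto(x,y,cz)$, which is not conformal if $c\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
By Lemma~\ref{lem:orbit}b and Propositions~\ref{prp:noncompact}, \ref{prp:tori} and~\ref{prp:vero},
the surface $X$ is M\"obius equivalent to $\MS^2$, a spindle cyclide, a horn cyclide, $X_\nu$ or some $X_{W_j,r}$.
The row of $\MS^2$, which is a smooth quadric and thus toric, is immediate, and $\bM(\MS^2)=\autc(\MS^2)$ by definition.

Each of the other models is celestial and toric, and has the stated name, type and singular locus.
For $X_\nu$ we saw this in \S\ref{sec:vero}. For the rest it is Lemma~\ref{lem:toric}, with $\lambda$ given by
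Lemma~\ref{lem:quadric}b or by Lemma~\ref{lem:circles} and (\ref{eqn:W}).

Lemma~\ref{lem:quadric}b gives $\bM(X)$ for the spindle and horn cyclides.
The group $G$ of $X_{W_j,r}$ contains $S^1\times S^1$, and that of $X_\nu$ contains $\SO(3)$.
The groups in Lemma~\ref{lem:quadric}b contain neither, so $G$ is compact by Proposition~\ref{prp:noncompact}.
By Lemma~\ref{lem:orbit} we get $\bM(X)=G=S^1\times S^1$ and $\bM(X)=G=\SO(3)$, respectively.
In particular, every row occurs. The assertions on $\autc(X)$ follow from Lemma~\ref{lem:aut}.

The rows are distinguished by the type and the number of singular points.
Hence $\bD(X)$ is the dimension of the family of M\"obius equivalence classes in the row of $X$.
There is one class for $\MS^2$ and one for $X_\nu$. By Lemma~\ref{lem:quadric}c, the horn cyclides form one class and
the spindle cyclides form a one-parameter family of classes.
By Lemma~\ref{lem:orbit}c, a M\"obius transformation from $X_{W_j,r}$ to $X_{W_j,r'}$ is orthogonal and normalizes $G$.
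It permutes the coordinate planes of $\C^{W_j}$, as these are pairwise nonisomorphic irreducible real representations.
Thus $r'$ is a permutation of $r$. Since $r$ ranges over an open subset of $S^{|W_j|-1}$,
we conclude that $\bD(X_{W_j,r})=|W_j|-1$, which is $3$, $2$, $2$ and $1$ for $j=1,2,3,4$.
\end{proof}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{bro} T.~Br\"ocker and T.~tom Dieck.
\emph{Representations of compact Lie groups}. Springer, 1985.

\bibitem{che} I.~Cheltsov and Y.~Prokhorov.
Del Pezzo surfaces with infinite automorphism groups. arXiv:2007.14202.

\bibitem{cox} D.~Cox, J.~Little and H.~Schenck.
\emph{Toric varieties}. American Mathematical Society, 2011.

\bibitem{dis} A.~J.~Di Scala and C.~Olmos.
The geometry of homogeneous submanifolds of hyperbolic space. \emph{Math. Z.} 237, 2001.

\bibitem{dor} J.~Dorfmeister and P.~Wang.
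Classification of homogeneous Willmore surfaces in $S^n$. arXiv:1805.03632.

\bibitem{dou} A.~Douglas and J.~Repka.
The subalgebras of $\mathfrak{so}(4,\C)$. \emph{Comm. Algebra} 44, 2016.

\bibitem{fls} J.~Frischauf, N.~Lubbes and H.-P.~Schr\"ocker.
Bivariate quaternionic factorizations and surfaces that decompose into two circles. arXiv:2608.11887.

\bibitem{gkz} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky.
\emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem{kol} J.~Koll\'ar.
Quadratic solutions of quadratic forms. arXiv:1607.01276.

\bibitem{lmww} T.~Li, X.~Ma, C.~Wang and P.~Wang.
M\"obius homogeneous hypersurfaces in $\MS^{n+1}$. arXiv:2210.04732.

\bibitem{lub} N.~Lubbes.
M\"obius automorphisms of surfaces with many circles. arXiv:1905.06582.

\bibitem{lub-circles} N.~Lubbes.
Surfaces that are covered by two pencils of circles. arXiv:1302.6710.

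\bibitem{lub-sch} N.~Lubbes and J.~Schicho.
Lattice polygons and families of curves on rational surfaces. \emph{J. Algebraic Combin.} 34, 2011.

\bibitem{pla} V.~Platonov and A.~Rapinchuk.
\emph{Algebraic groups and number theory}. Academic Press, 1994.

\bibitem{sko} M.~Skopenkov and R.~Krasauskas.
Surfaces containing two circles through each point. \emph{Math. Ann.} 373, 2019.

\end{thebibliography}
\endgroup

\end{document}
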